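\documentclass[11pt]{article}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\MMS}{\text{MMS}}
\newcommand{\twothirds}{(\frac{2}{3},1)\text{-MMS}}

\title{Maximin Shares for Two Thirds of the Agents:\\ A Short Proof by Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hosseini and Searns proved that, among $n$ agents with additive valuations over indivisible goods, any $\lfloor 2n/3\rfloor$ can simultaneously receive their full maximin share (MMS). We give a short, self-contained proof. The algorithm is a single pass of bag-filling. The analysis uses one explicit weight function, under which every bundle of an MMS partition weighs at least two units and every bag weighs at most three. It needs no matchings, no induction, and no rearrangement of MMS partitions. The same two inequalities yield $\MMS^{\lfloor 3n/2\rfloor}$ allocations for all $n$ agents in polynomial time.
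\end{abstract}

\section{Introduction}

When indivisible goods are divided among $n$ agents, a standard benchmark is the \emph{maximin share} of Budish~\cite{Budish}. It is the largest value $\tau$ for which an agent can split the goods into $n$ bundles that are each worth at least $\tau$ to her. Even for additive valuations, it may be impossible to give every agent this much~\cite{KPW}.

Hosseini and Searns~\cite{HS} proposed to keep the benchmark and serve fewer agents. Their main theorem~\cite[Theorem~3]{HS} states that any prescribed $\lfloor 2n/3\rfloor$ agents can all receive their maximin share.

The fraction $\frac23$ has an easy explanation when no good is worth more than half a share. Fill a bag until some agent accepts it, and repeat. Each bag costs the remaining agents at most $\frac32$ shares, and there are $n$ shares to spend. The work in the known proofs goes into the goods worth more than half a share. This raises a question:

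\begin{quote}
\emph{Can the easy argument be made to cover every instance?}
\end{quote}

\paragraph{Our Contributions.}
It can, once values are replaced by suitable weights.

\begin{itemize}
\item \textbf{Existence of $\twothirds$}: We prove that any $k$ agents can receive their maximin share if $3k\le 2n+1$ (Theorem~\ref{thm:main}). This includes $k=\lfloor 2n/3\rfloor$. After the standard reduction to ordered instances, the proof consists of a lower bound on the weight of a bundle (Lemma~\ref{lem:bundle}) and an upper bound on the weight of a bag (Lemma~\ref{lem:bag}). No outside result is used.

\item \textbf{Computing $\twothirds$}: The weights do not depend on an MMS partition. A binary search therefore makes the algorithm polynomial for every $n$ (Theorem~\ref{thm:poly}), and gives $\MMS^{\lfloor 3n/2\rfloor}$ allocations in polynomial time (Corollary~\ref{cor:ordinal}).
\end{itemize}

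\paragraph{Related Work.}
The original proof~\cite{HS} runs a lone divider procedure with envy-free matchings. Each divider builds her bundles in up to three stages, one of which follows her MMS partition. That paper obtains polynomial time for $n<9$. Hosseini, Searns and Segal-Halevi~\cite{HSS} proved existence for $\MMS^{\lfloor 3n/2\rfloor}$, again by a lone divider procedure, so the bound in Theorem~\ref{thm:main} is theirs. They also computed $\MMS^{\lceil 3n/2\rceil}$ allocations in polynomial time by adapting a bin covering algorithm of Csirik et al.~\cite{CFLZ}.

The closest work, and the simplest earlier proof we know, is by Akrami and Reichert~\cite[Section~3]{AR}. They also fill $k$ bags that each contain one of the $k$ best goods, and they use the fact that a bag was rejected before its last good arrived. We keep this outline. Their central lemma says that $k$ acceptable bundles survive the deletion of the goods ranked $k+1,\dots,2k$; a related inequality appears in~\cite{AGST}. They prove it by an induction that repeatedly applies the pigeonhole principle and exchanges goods between bundles, with a separate step for odd $k$. A further lemma accounts for goods worth more than a share. Our proof uses neither lemma. In their place is Lemma~\ref{lem:bundle}, a check on one bundle at a time. Their algorithm has additional steps that secure EFX on ordered instances, a property we do not pursue.

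On the technical side, starting each bag with a valuable good follows~\cite{CFLZ,GMT}, and placing exactly one of the $k$ best goods in each bundle is already part of~\cite{HS}. Capping values at the share is standard~\cite{BEF}. Weight functions are a classical tool in bin packing~\cite{JDUGG}, and Heidari et al.~\cite{HKSS} lower values in a similar spirit to analyze multiplicative MMS approximations. Our contribution is the particular weight function in~\eqref{eq:w} and the proof it gives.

Considerably longer arguments give better bounds for many agents. All $n$ agents can receive $\MMS^d$ for $d=4\lceil n/3\rceil$~\cite{AGST}, for $d=n+O(\sqrt{n\log n})$~\cite{EG}, and for $d=n+O(\log^2 n)$~\cite{FG}.

\section{Preliminaries}\label{sec:prelim}

An \textbf{instance} consists of a set $N$ of $n$ agents, a set $M$ of $m$ goods, and values $v_i(g)\ge 0$ for $i\in N$ and $g\in M$. Every function on goods is extended to sets additively, so $v_i(S)=\sum_{g\in S}v_i(g)$. By adding worthless goods, we may assume $m\ge n$. An \textbf{allocation} $(A_i)_{i\in N}$ is a partition of $M$ into possibly empty bundles.

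\begin{definition}[\textbf{Maximin Share}]
For a positive integer $d$, let
\[
\MMS_i^d=\max_{(P_1,\dots,P_d)}\ \min_{1\le j\le d} v_i(P_j),
\]
where the maximum is over the partitions of $M$ into $d$ bundles. A maximizer is an \emph{$\MMS^d$ partition} for $i$. An \emph{$\MMS^d$ allocation} has $v_i(A_i)\ge\MMS_i^d$ for all $i\in N$.
\end{definition}

\begin{definition}[\textbf{$\twothirds$}~\cite{HS}]
We say that $\twothirds$ exists if, in every instance, each set $N'\subseteq N$ of $\lfloor 2n/3\rfloor$ agents admits an allocation with $v_i(A_i)\ge\MMS_i^n$ for all $i\in N'$.
\end{definition}

\paragraph{Ordered instance.}
An instance is \emph{ordered} if $M=\{g_1,\dots,g_m\}$ and $v_i(g_1)\ge\dots\ge v_i(g_m)$ for every agent $i$. The \emph{ordered version} of an arbitrary instance lets $v_i'(g_j)$ be the $j$-th largest of agent $i$'s values for single goods. This only permutes each agent's values, so it preserves all maximin shares. The following reduction is standard, and its short proof is in Appendix~\ref{app:order}.

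\begin{lemma}[\cite{BL,BK}]\label{lem:order}
Any allocation $A'$ of the ordered version can be turned, in polynomial time, into an allocation $A$ of the original instance with $v_i(A_i)\ge v_i'(A_i')$ for every agent $i$.
\end{lemma}

\section{The Existence of $\twothirds$ Allocations}\label{sec:main}

Fix an ordered instance and a set $N'\subseteq N$ of $k\ge1$ agents. Each $i\in N'$ has a threshold $\tau_i\ge0$ and \emph{accepts} a set $S$ if $v_i(S)\ge\tau_i$. Otherwise she \emph{rejects} it. Call $g_1,\dots,g_k$ the \emph{seeds} and all other goods the \emph{fillers}.

\paragraph{Algorithm description.}
Start with the $k$ bags $B_t=\{g_t\}$ and with all agents of $N'$ \emph{waiting}. For $t=1,\dots,k$:
\begin{enumerate}
\item While no waiting agent accepts $B_t$, add any unused filler to $B_t$. If a filler is needed and none is left, stop and \emph{fail}.
\item Give $B_t$ to a waiting agent who accepts it. She is no longer waiting.
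\end{enumerate}
If the algorithm does not fail, every agent of $N'$ has a bag that she accepts. The unused fillers can then go to anyone.

\paragraph{Weights.}
Fix an agent $i\in N'$, and write $\tau=\tau_i$ and $v(g)=\min\{v_i(g),\tau\}$. This cap preserves the order of the goods, and $i$ accepts $S$ exactly when $v(S)\ge\tau$. Define
\[
c=\min\{\tau/2,\ \tau-v(g_k)\}\ \ge0,\qquad e=\tau-2c\ \ge0,
\]
and give each good the \emph{weight}
\begin{equation}\label{eq:w}
w(g)=
\begin{cases}
v(g)-e & \text{if $g$ is a seed},\\
\min\{v(g),c\} & \text{if $g$ is a filler}.
\end{cases}
\end{equation}

The idea is as follows. If $v(g_k)>\tau/2$, every bag starts within $c$ of the threshold, so the value of a filler beyond $c$ is irrelevant and we discard it. To compensate, we subtract $e$ from each seed and from the threshold. The threshold becomes $2c$, and no filler weighs more than half of it.

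\begin{lemma}\label{lem:bundle}
Every set $P$ that agent $i$ accepts has $w(P)\ge2c$.
\end{lemma}

\begin{proof}
If $v(g_k)\le\tau/2$, then $2c=\tau$ and $w=v$, so the claim holds. Otherwise $v(g_k)=\tau-c=c+e$, so seeds are worth at least $c+e$ and fillers at most $c+e$. Hence every good that changes in passing from $v$ to $w$ \emph{keeps at least $c$ and loses at most $e$}. If two or more goods of $P$ change, then $w(P)\ge 2c$. If at most one does, then $w(P)\ge v(P)-e\ge\tau-e=2c$.
\end{proof}

\begin{lemma}\label{lem:bag}
If the algorithm fails while agent $i$ is waiting, then $w(M)<(3k-1)c$.
\end{lemma}

\begin{proof}
A bag $B$ always contains a seed, so $w(B)\le v(B)-e$. Thus any bag that $i$ rejects weighs less than $\tau-e=2c$. This applies to the bag at which the algorithm fails. Every other bag weighs at most $3c$: either it is a lone seed, of weight at most $\tau-e=2c$, or $i$ rejected it just before its last filler was added, and that filler weighs at most $c$. No filler is left, so the $k$ bags partition $M$, and $w(M)<2c+3c(k-1)$.
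\end{proof}

\begin{theorem}\label{thm:main}
In any instance, let $N'\subseteq N$ be any set of $k$ agents with $3k\le2n+1$. Then some allocation has $v_i(A_i)\ge\MMS_i^n$ for all $i\in N'$. In particular, $\twothirds$ exists.
\end{theorem}

\begin{proof}
We may assume that $k\ge1$ and, by Lemma~\ref{lem:order}, that the instance is ordered. Run the algorithm with $\tau_i=\MMS_i^n$. If it fails, some agent $i$ is still waiting. She accepts all $n$ bundles of her $\MMS^n$ partition, so Lemmas~\ref{lem:bundle} and~\ref{lem:bag} give
\[
2nc\ \le\ w(M)\ <\ (3k-1)c\ \le\ 2nc,
\]
a contradiction.
\end{proof}

\begin{remark}
Hosseini and Searns~\cite{HS} give an instance with $n=9$ and $k=6$ on which bag-filling fails if only goods worth less than half a share may be added. There $\tau=1$ and $v(g_6)=0.95$, so $c=0.05$ and $e=0.9$. Each of the nine MMS bundles weighs exactly $2c$:
\begin{center}
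\begin{tabular}{c|c|c}
Copies & Values in the bundle & Weights\\ \hline
5 & $0.99,\ 0.01$ & $0.09,\ 0.01$\\
1 & $0.95,\ 0.05$ & $0.05,\ 0.05$\\
3 & $0.55,\ 0.45$ & $0.05,\ 0.05$
\end{tabular}
\end{center}
Our algorithm may form a bag with values $0.99$ and $0.55$. Its value exceeds $\frac32$, which breaks the easy argument, but its weight is only $0.14<3c$.
\end{remark}

Maximin shares are NP-hard to compute, but the algorithm does not need them. By Lemma~\ref{lem:bag}, it succeeds whenever every agent's threshold satisfies $w(M)\ge(3k-1)c$, and this inequality is easy to test. A binary search, given in Appendix~\ref{app:poly}, yields the following.

\begin{theorem}\label{thm:poly}
For rational values, an allocation as in Theorem~\ref{thm:main} can be computed in polynomial time.
\end{theorem}

\begin{corollary}\label{cor:ordinal}
Every instance has an $\MMS^{\lfloor3n/2\rfloor}$ allocation. For rational values, one can be computed in polynomial time.
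\end{corollary}

\begin{proof}
As in~\cite{HS}, add dummy agents until there are $d=\lfloor 3n/2\rfloor$ agents. Since $3n\le2d+1$, Theorems~\ref{thm:main} and~\ref{thm:poly} apply with the original agents as $N'$. Give any goods held by dummy agents to an original agent.
\end{proof}

\section{Discussion}

The ratio $\frac23$ in Theorem~\ref{thm:main} compares two weights: at least $2c$ for an acceptable set, and at most $3c$ for a bag. The MMS partition enters only once, as a supply of $n$ disjoint acceptable sets. The known $\MMS^{4\lceil n/3\rceil}$ algorithm~\cite{AGST} is also a bag-filling procedure, with two initial goods per bag, but its analysis is long. It would be interesting to know whether a weight function can shorten that analysis as well.

\begin{thebibliography}{99}\small

\bibitem{AGST} H.~Akrami, J.~Garg, E.~Sharma, and S.~Taki. Improving approximation guarantees for maximin share. arXiv:2307.12916, 2023.

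\bibitem{AR} H.~Akrami and T.~Reichert. Simultaneous ordinal maximin share and envy-based guarantees. arXiv:2602.15566, 2026.

\bibitem{BEF} M.~Babaioff, T.~Ezra, and U.~Feige. Fair-share allocations for agents with arbitrary entitlements. In \emph{Proc.\ EC}, 2021.

\bibitem{BK} S.~Barman and S.~K. Krishnamurthy. Approximation algorithms for maximin fair division. \emph{ACM Transactions on Economics and Computation}, 8(1), 2020.

\bibitem{BL} S.~Bouveret and M.~Lema\^{\i}tre. Characterizing conflicts in fair division of indivisible goods using a scale of criteria. \emph{Autonomous Agents and Multi-Agent Systems}, 30(2), 2016.

\bibitem{Budish} E.~Budish. The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes. \emph{Journal of Political Economy}, 119(6), 2011.

\bibitem{CFLZ} J.~Csirik, J.~B.~G. Frenk, M.~Labb\'e, and S.~Zhang. Two simple algorithms for bin covering. \emph{Acta Cybernetica}, 14:13--25, 1999.

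\bibitem{EG} T.~Ezra and T.~Garbuz. Fair share allocations for almost all agents. arXiv:2609.33234, 2026.

\bibitem{FG} U.~Feige and V.~Grinberg. Almost-MMS allocations with small agent redundancy. arXiv:2611.05360, 2026.

\bibitem{GMT} J.~Garg, P.~McGlaughlin, and S.~Taki. Approximating maximin share allocations. In \emph{Proc.\ SOSA}, 2019.

\bibitem{HKSS} E.~Heidari, A.~Kaviani, M.~Seddighin, and A.~Shahrezaei. Improved maximin share guarantee for additive valuations. arXiv:2510.10423, 2025.

\bibitem{HS} H.~Hosseini and A.~Searns. Guaranteeing maximin shares: Some agents left behind. arXiv:2105.09383, 2021.

\bibitem{HSS} H.~Hosseini, A.~Searns, and E.~Segal-Halevi. Ordinal maximin share approximation for goods. \emph{Journal of Artificial Intelligence Research}, 74, 2022. arXiv:2109.01925.

\bibitem{JDUGG} D.~S. Johnson, A.~Demers, J.~D. Ullman, M.~R. Garey, and R.~L. Graham. Worst-case performance bounds for simple one-dimensional packing algorithms. \emph{SIAM Journal on Computing}, 3(4), 1974.

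\bibitem{KPW} D.~Kurokawa, A.~D. Procaccia, and J.~Wang. Fair enough: Guaranteeing approximate maximin shares. \emph{Journal of the ACM}, 65(2), 2018.

\end{thebibliography}

\appendix

\section{Material Omitted from Section~\ref{sec:prelim}}\label{app:order}

\begin{proof}[Proof of Lemma~\ref{lem:order}]
For $j=1,\dots,m$, let the agent $i$ who holds $g_j$ in $A'$ take her favorite remaining good of the original instance. Only $j-1$ goods are gone, so one of her $j$ best goods remains, and her pick is worth at least $v_i'(g_j)$. Summing over her picks gives $v_i(A_i)\ge v_i'(A_i')$.
\end{proof}

\section{Material Omitted from Section~\ref{sec:main}}\label{app:poly}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Order the instance and clear denominators, so that all values and maximin shares are integers. Call a threshold $\tau\ge0$ \emph{safe} for agent $i$ if the corresponding $c$ and $w$ satisfy $w(M)\ge(3k-1)c$. This can be tested with $O(m)$ arithmetic operations. Every $\tau\in[0,\MMS_i^n]$ is safe, since Lemma~\ref{lem:bundle} then gives $w(M)\ge2nc\ge(3k-1)c$.

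For each $i\in N'$, maintain integers $a<b$ such that $a$ is safe and $b>\MMS_i^n$. Start with $a=0$ and $b=v_i(M)+1$. While $b>a+1$, test $\lfloor(a+b)/2\rfloor$. If it is safe, it replaces $a$. Otherwise it exceeds $\MMS_i^n$ and replaces $b$. This does not require the safe thresholds to form an interval. After $O(\log(v_i(M)+2))$ tests we have $b=a+1$, so $\tau_i=a$ is safe and at least $\MMS_i^n$.

Run the algorithm with these thresholds. It takes polynomial time, and by Lemma~\ref{lem:bag} it cannot fail. Lemma~\ref{lem:order} transfers the resulting allocation to the original instance.
\end{proof}

\end{document}
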